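\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\operatorname{\mathbb{E}}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\snorm}[1]{\lVert #1\rVert_{\star}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\artanh}{\operatorname{artanh}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Sharp Failure Probabilities for Random Spikes and Sines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
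Choose $pn$ spikes and $qn$ sines in $\C^n$ at random, where $p+q<1$. The conditioning of this collection is governed by the norm of a random submatrix of the discrete Fourier transform (DFT). This paper finds the logarithmic asymptotics of the upper tail of that norm. At every level above the typical value, the tail is at most $\exp\{-(I-o(1))\sqrt n\}$ for an explicit rate $I$. The bound holds for all complex Hadamard matrices, and Dirac combs show that the rate is optimal. For the DFT of arbitrary order, the exponent at each level below one is the value of a deterministic entropy minimization. The probability of exact linear dependence is $(\max_{d\mid n}p^dq^{n/d})^{1+o(1)}$ whenever the ratio of $n$ to its largest prime factor tends to infinity.
\end{abstract}

\maketitle

\section{Introduction}

Impulses and complex exponentials can be linearly dependent even when there are few of them, as the Dirac comb shows \cite{DS89}. Random collections behave much better. Tropp \cite{Tro08} proved that a random collection whose size is a small multiple of the dimension $n$ is well conditioned, except with probability $\exp\{-n^{1/2-\eps}\}$. He also noted that the comb rules out any exponent larger than $1/2$.

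The aim of this paper is to find the failure probability itself, with the correct constant in the exponent, for collections of any size proportionally smaller than $n$.

\subsection{Spikes and Sines}

Index the coordinates of $\C^n$ by $\Z_n$. The DFT matrix $F$ has entries $F_{\omega t}=n^{-1/2}e^{-2\pi i\omega t/n}$. The \emph{spikes} are the standard basis vectors, and the \emph{sines} are the columns of $F^*$. More generally, a \emph{Hadamard matrix} is an $n\times n$ unitary matrix $U$ whose entries all have modulus $n^{-1/2}$. We write $U_{\Omega T}$ for the submatrix with rows in $\Omega$ and columns in $T$. The symbol $\norm{\cdot}$ denotes the Euclidean norm or the spectral norm.

Throughout, $p,q>0$ are fixed and $p+q<1$. Constants $C,c$ may depend on $p$, $q$ and the level $u$ under study. Asymptotic notation refers to $n\to\infty$ and is uniform over Hadamard matrices.

\subsection{Linear Independence}

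The spikes in $T$ and the sines in $\Omega$ have a Gram matrix with extreme eigenvalues $1\pm\norm{F_{\Omega T}}$. So they are dependent exactly when $\norm{F_{\Omega T}}=1$, and their conditioning is determined by this norm. We study the probability that $\norm{F_{\Omega T}}\ge u$.

\subsection{Summary of Results}

Theorem~\ref{thm:main} bounds this probability with an explicit and optimal rate. Theorem~\ref{thm:every} identifies the exponent for every order $n$ when $u<1$. Theorem~\ref{thm:dep} treats $u=1$, where the exponent is determined by the divisors of $n$.

\subsection{Outline}

Section~\ref{sec:history} reviews earlier bounds and states the new ones. Section~\ref{sec:norms} proves the results on the norm, and Section~\ref{sec:dep} proves the result on dependence. Section~\ref{sec:future} lists open questions. Appendix~\ref{app} proves the deterministic inequality that produces the explicit rate.

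\section{History and Results}\label{sec:history}

\subsection{Bounds for fixed sets}

Donoho and Stark \cite{DS89} showed that $|T||\Omega|<n$ implies independence. If $T$ is the subgroup of order $d$ and $\Omega$ is its annihilator, of order $n/d$, then $\norm{F_{\Omega T}}=1$. We call such a pair a \emph{comb}. For prime $n$, Tao \cite{Tao05} showed that $|T|+|\Omega|\le n$ implies independence. The following theorem contains both results.

\begin{thm}[Meshulam \cite{Mes06}]\label{thm:mesh}
Suppose that $f\ne0$ has $k$ nonzero entries, and let $d_1<d_2$ be consecutive divisors of $n$ with $d_1\le k\le d_2$. Then $Ff$ has at least $n(d_1+d_2-k)/(d_1d_2)$ nonzero entries.
\end{thm}

\subsection{Bounds when one set is random}

If $T$ is arbitrary and $\Omega$ is random, Cand\`es and Romberg \cite{CR06} obtain $\norm{F_{\Omega T}}^2<1/2$ for $|T|+|\Omega|\le cn/\sqrt{\log n}$, with polynomially small failure probability. The restricted isometry estimates of Rudelson and Vershynin \cite{RV08} treat all sets $T$ at once, at the cost of further logarithms.

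\subsection{Bounds when both sets are random}

Now let $T$ and $\Omega$ be independent, uniformly random sets of prescribed sizes.

\begin{thm}[Tropp {\cite[Thm.~9]{Tro08}}]\label{thm:tropp}
For each $\eps>0$ there is $c(\eps)\ge e^{-C/\eps}$ such that, if $n$ is large and $|T|+|\Omega|\le c(\eps)n$, then
$\PP\{\norm{F_{\Omega T}}^2\ge 1/2\}\le\exp\{-n^{1/2-\eps}\}$.
\end{thm}

Farrell \cite{Far11} later found the limiting distribution of the singular values for sets of densities $p$ and $q$. Its upper edge is
\[
u_*=\sqrt{p(1-q)}+\sqrt{q(1-p)}<1 .
\]
Thus the norm exceeds any level $u<u_*$ with probability tending to one. Anderson and Farrell \cite{AF14} and Kunisky \cite{Kun23} extended the limit law to other matrices. Kunisky also related the largest singular value to powers of a product of centered projections, and he listed its limit in the Fourier case as an open problem. Recently, Chen et al.\ \cite{Che26a,Che26b} proved recovery results for $\ell_1$ minimization with random rows and random supports of proportional size. These works do not determine the upper tail of the norm.

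To state our results, put
\[
\sigma=\bigl(p(1-p)q(1-q)\bigr)^{1/4},\qquad \tau_1=(1-p)(1-q),
\]
so that $pq<\sigma^2<\tau_1$. The equation
\[
u^2=p+q-2pq+\tau+\sigma^4/\tau
\]
defines an increasing bijection $u\mapsto\tau(u)$ from $[u_*,1]$ onto $[\sigma^2,\tau_1]$. The entropy cost of moving a density from $p$ to $p+c$ is
\[
\phi_p(c)=(p+c)\log\frac{p+c}{p}+(1-p-c)\log\frac{1-p-c}{1-p}.
\]
Define the continuous, positive functions
\begin{equation}\label{eq:rate}
J(\tau)=\min_{\substack{0<\alpha\le1-p,\ 0<\beta\le1-q\\ \alpha\beta=\tau}}\phi_p(\alpha)\,\phi_q(\beta),
\qquad I(u)=2\sqrt{J(\tau(u))}.
\end{equation}
In the next three theorems, $|T|=\lfloor pn\rfloor$ and $|\Omega|=\lfloor qn\rfloor$.

\begin{thm}[Optimal tail bound]\label{thm:main}
Fix $u\in(u_*,1]$. Every $n\times n$ Hadamard matrix $U$ satisfies
\[
\PP\{\norm{U_{\Omega T}}\ge u\}\le\exp\bigl\{-(I(u)+o(1))\sqrt n\bigr\}.
\]
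Equality holds for $U=F$ along any sequence of orders $n$ that have a divisor $d\sim(n\phi_q(\beta)/\phi_p(\alpha))^{1/2}$, where $(\alpha,\beta)$ attains $J(\tau(u))$. In particular, equality holds along $n=6^k$ for all $p,q,u$.
\end{thm}

The upper bound passes to smaller sets by monotonicity. Taking $u^2=1/2$, we remove the $\eps$ from Theorem~\ref{thm:tropp}, obtain the best constant in the exponent, and reach the full range, which for $p=q$ is $2p<1-2^{-1/2}$. The rate runs from $I(u_*)>0$ to
\[
I(1)=2\sqrt{\log(1/p)\log(1/q)}.
\]
So the rate jumps at the edge: exceeding $u_*$ by any fixed amount, however small, has a cost bounded below. With Farrell's theorem, the bound also shows that the norm tends to $u_*$. For $p=q$, this is the limit predicted in \cite[Sec.~5]{Tro08}.

The extremal strategy raises the densities of $T$ and $\Omega$ on a comb to $p+\alpha$ and $q+\beta$. When $n$ has no suitable comb, we must allow arbitrary changes of density. Let
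\begin{equation}\label{eq:var}
\cI_U(\tau)=\min\Bigl\{\sum_t\phi_p(\alpha_t)+\sum_\omega\phi_q(\beta_\omega):\
\norm{\diag(\beta)^{1/2}\,U\diag(\alpha)^{1/2}}^2\ge\tau\Bigr\},
\end{equation}
where $\alpha\in[0,1-p]^n$ and $\beta\in[0,1-q]^n$. An empty minimum is infinite.

\begin{thm}[Every order]\label{thm:every}
Fix $u\in(u_*,1)$. As $n\to\infty$ through all integers,
\[
\PP\{\norm{F_{\Omega T}}\ge u\}=\exp\{-(1+o(1))\,\cI_F(\tau(u))\},
\qquad I(u)\sqrt n\le\cI_F(\tau(u))\le C\sqrt n .
\]
\end{thm}

\subsection{The probability of dependence}

Poor conditioning therefore has a cost of order $\sqrt n$ for every $n$. Exact dependence is more sensitive to arithmetic.

\begin{thm}[Linear dependence]\label{thm:dep}
Suppose that the ratio of $n$ to its largest prime factor tends to infinity. Then
\[
\PP\{\norm{F_{\Omega T}}=1\}=\exp\{-(1+o(1))E_n\},\qquad
E_n=\min_{d\mid n}\Bigl(d\log\frac1p+\frac nd\log\frac1q\Bigr).
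\]
\end{thm}

On the exponential scale, dependence is as likely as containing the cheapest comb. For $p=q<1/2$, the probability is $p^{(2+o(1))\sqrt n}$ when $n$ is a square, and $p^{(1+o(1))n^{2/3}}$ when $n$ is the cube of a prime. Some hypothesis on $n$ is necessary, since the probability vanishes for primes.

\section{Norms of random submatrices}\label{sec:norms}

We first describe a typical sample. Then we show that a large norm is almost always caused by a change of densities, which leads to \eqref{eq:var}. Variational formulas of this kind originate in the theory of nonlinear large deviations \cite{CD16,Eld18,Aug20}. Our use of convex sets is close to that of Cook and Dembo \cite{CD20}.

\subsection{Reductions}\label{sec:red}

In the \emph{independent model}, each index joins $T$ with probability $p$ and joins $\Omega$ with probability $q$. A binomial variable is at least the integer part of its mean with probability at least $1/2$. Hence an increasing event is at most four times as likely with fixed sizes as in the independent model; compare \cite[Sec.~3.1]{Tro08}. We use the independent model unless we say otherwise.

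Let $\xi\in\{0,1\}^{2n}$ list the indicator of $T$ followed by that of $\Omega$. Put
\[
\mu=\E\xi,\qquad z=\xi-\mu,\qquad \Gamma=\begin{bmatrix}0&U^*\\U&0\end{bmatrix}.
\]
The matrix $\Gamma$ is Hermitian, and $\Gamma^2=\mathrm I$. Real vectors such as $z$ act as diagonal matrices when they multiply a matrix or a vector. We write $x_S$ for the vector $x$ with its entries outside $S$ set to zero.

\begin{lemma}[Outliers]\label{lem:outlier}
For $u\in(u_*,1]$, we have $\norm{U_{\Omega T}}\ge u$ if and only if $z\Gamma$ has a real eigenvalue $\lambda\ge\sqrt{\tau(u)}$.
\end{lemma}

\begin{proof}
Let $P=\diag(1_T)$ and $Q=U^*\diag(1_\Omega)U$. The spectrum of $z\Gamma$ is symmetric about zero, and $(z\Gamma)^2$ has the same eigenvalues as $X=(P-p\mathrm I)(Q-q\mathrm I)$. By Jordan's lemma on two projections, $\C^n$ is an orthogonal sum of lines and irreducible planes that are invariant under $P$ and $Q$. A line in both ranges corresponds to a singular value $1$ of $U_{\Omega T}$, and there $X=\tau_1$. On the other lines, $X\le pq<\sigma^2$. The planes correspond to the singular values $v\in(0,1)$. On such a plane, $X$ has trace $v^2-p-q+2pq$ and determinant $\sigma^4$. It has a real eigenvalue above $\sigma^2$ exactly when $v>u_*$, and that eigenvalue is $\tau(v)$.
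\end{proof}

Let $\norm{B}_{\max}$ be the largest modulus of an entry of $B$, and let $\norm{B}_{(r)}=\max_{|S|\le r}\norm{B_{SS}}$. Suppose that $B$ has at most $3n$ rows and at most $3n$ columns, and that $D$ is diagonal with independent, centered, real entries bounded by $K$. For $1\le r\le n$,
\begin{align}
\E\norm{B^*DB}&\le CK\sqrt{\log n}\,\norm{B}\max\nolimits_i\norm{B^*e_i},\label{eq:rud}\\
\E\norm{B^*DB}_{(r)}&\le CK\sqrt r\,(\log n)^2\,\norm{B}\,\norm{B}_{\max}.\label{eq:rv}
\end{align}
For random signs, these are the lemmas of Rudelson \cite{Rud99} and of Rudelson and Vershynin \cite{RV08}; see \cite[Lemma~12.36]{FR13} for the complex form of the latter. The general case follows by symmetrization and contraction. We fix
\[
s=\lfloor n^{9/10}\rfloor,\qquad \snorm{x}=\norm{\Gamma x\Gamma}_{(s)}\le\norm{x}_\infty\quad(x\in\mathbb R^{2n}).
\]
By \eqref{eq:rv}, $\E\snorm{x}=o(1)$ whenever $x$ has independent, centered, uniformly bounded entries.

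\subsection{Extrapolation}

We need a decoupling inequality whose constant is polynomial in the degree. Its proof combines two devices of Bourgain and Tzafriri, the random partition \cite{BT87} and Chebyshev extrapolation \cite{BT91}. The second also underlies Theorem~\ref{thm:tropp}.

\begin{lemma}[Decoupling]\label{lem:dec}
Let $\zeta_i$ be independent, centered, two-valued random variables bounded by $K$. Let $v_i(\zeta)$ be a vector-valued polynomial of degree at most $d$ that does not involve $\zeta_i$. For every seminorm $|\cdot|$ and independent random signs $\epsilon_i$,
\[
\E\Bigl|\sum\nolimits_i\zeta_iv_i(\zeta)\Bigr|\le 2e^2K(d+2)^2\,\E\Bigl|\sum\nolimits_i\epsilon_iv_i(\zeta)\Bigr|.
\]
\end{lemma}

\begin{proof}
Since the variables are two-valued, we may take each $v_i$ multilinear. Put $Y(t)=\sum_i\zeta_iv_i((1-t)\zeta)$. If $R$ contains each index independently with probability $t$, then $tY(t)=\E_R\sum_{i\in R}\zeta_iv_i(\zeta_{R^c})$. Let $\zeta'$ be an independent copy of $\zeta$. Jensen's inequality gives
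\[
t\,\E|Y(t)|\le\E\Bigl|\sum_{i\in R}\zeta_i'v_i(\zeta_{R^c})\Bigr|
\le\E\Bigl|\sum_i\zeta'_iv_i(\zeta)\Bigr|\le2K\,\E\Bigl|\sum_i\epsilon_iv_i(\zeta)\Bigr|.
\]
The middle step averages over $\zeta_R$ and $\zeta'_{R^c}$, and the last uses symmetrization and contraction.

Let $t_0=(d+2)^{-2}$. By the extremal property of Chebyshev polynomials, a real polynomial of degree at most $d$ that is bounded by one on $[t_0,1]$ is bounded at zero by $((1+\sqrt{t_0})/(1-\sqrt{t_0}))^d\le e^2$. By the Hahn--Banach theorem, the same holds for the polynomial $Y$ in the seminorm $\E|\cdot|$. Thus $\E|Y(0)|\le e^2\max_{[t_0,1]}\E|Y(t)|$, and the claim follows.
\end{proof}

\subsection{Typical samples}

Fix $\lambda_0\in(\sigma,1]$ and $\delta>0$. Call $z$ \emph{typical} if $z\Gamma$ has spectral radius less than $\lambda_0$ and
\[
\sum\nolimits_{k\ge1}\lambda_0^{-k}\norm{\Gamma(z\Gamma)^k}_{(s)}\le\delta .
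\]
In that case $\snorm z\le\delta$. Moreover, the Hermitian matrix $G(\lambda)=\Gamma(\mathrm I-z\Gamma/\lambda)^{-1}$ satisfies
\begin{equation}\label{eq:G}
\norm{G(\lambda)-\Gamma}_{(s)}\le\delta\qquad\text{for all }\lambda\ge\lambda_0 .
\end{equation}

\begin{prop}\label{prop:typ}
The vector $z$ is typical with probability $1-o(1)$.
\end{prop}

\begin{proof}
Normalize $\zeta_i=z_i/\sqrt{\mu_i(1-\mu_i)}$. Then $\zeta_i^2=1+\theta_i\zeta_i$, where $\theta$ is constant on each half of the index set. Let $K\ge1$ bound $|\zeta_i|$ and $|\theta_i|$. The matrices $W_k=\Gamma(\zeta\Gamma)^k$ are Hermitian, with $\norm{W_k}\le K^k$ and $W_j\zeta W_l=W_{j+l+1}$. Put
\[
\Delta_k=\max\nolimits_{l\le k}\norm{W_l}_{\max},\qquad m=\lfloor(\log n)^{1/3}\rfloor .
\]

\emph{Step 1: decoupling one factor.} Let $W_k^{(i)}$ be $W_k$ with $\zeta_i$ set to zero, and let $\widetilde W_k$ be the matrix with columns $W_k^{(i)}e_i$. Telescoping gives $W_k-W_k^{(i)}=\sum_{j+l=k-1}\zeta_iW_je_ie_i^*W_l^{(i)}$. Hence
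\[
W_k-\widetilde W_k=\sum\nolimits_{j+l=k-1}W_j\,\zeta\,D_l,
\]
where $D_l$ is the diagonal part of $\widetilde W_l$. The bound $\norm{D_l}\le K^l$ yields $\norm{\widetilde W_k}\le(2K)^k$. The bound $\norm{D_l}\le\Delta_l+\norm{W_l-\widetilde W_l}$ yields, by induction, $\norm{W_k-\widetilde W_k}\le(2^k-1)K^k\Delta_{k-1}$.

Let $k=j+l+1$, and apply Lemma~\ref{lem:dec} with $v_i=(\widetilde W_je_i)(\widetilde W_le_i)^*$. Removing the tildes on both sides, we find that every seminorm $|\cdot|$ dominated by the spectral norm satisfies
\begin{equation}\label{eq:dec}
\E|W_k|\le Ck^2\,\E|W_j\,\epsilon\,W_l|+C^k\,\E\Delta_{k-1}.
\end{equation}
Here $\epsilon$ is an independent vector of random signs. We use three seminorms.

\emph{Step 2: entries.} Each entry of $\Gamma\epsilon W_{k-1}$ is a Rademacher sum whose coefficient vector has norm at most $K^kn^{-1/2}$. So \eqref{eq:dec} with $j=0$ gives $\E\Delta_k\le C^k(\sqrt{(\log n)/n}+\E\Delta_{k-1})$. Since $\Delta_0=n^{-1/2}$,
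\begin{equation}\label{eq:entries}
\E\Delta_{2m}\le C^{m^2}\sqrt{(\log n)/n}=n^{-1/2+o(1)}.
\end{equation}

\emph{Step 3: small principal submatrices.} The Hermitian part of $\Gamma\epsilon W_{k-1}$ is $\frac14(B_+\epsilon B_+-B_-\epsilon B_-)$, where $B_\pm=\Gamma\pm W_{k-1}$. Use \eqref{eq:dec} with $|X|=\frac12\norm{X+X^*}_{(s)}$, followed by \eqref{eq:rv} and \eqref{eq:entries}. We obtain
\begin{equation}\label{eq:sparse}
\E\norm{W_k}_{(s)}\le n^{-1/20+o(1)}\qquad\text{uniformly for }1\le k\le m .
\end{equation}

\emph{Step 4: the spectral norm.} We have $W_k^2=W_{k-1}\zeta^2W_{k-1}$. Moving $\theta$ past $\Gamma$ merely swaps its two halves. Therefore
\[
W_k^2=\mathrm I+\sum\nolimits_{j<k}\Theta_jW_{2j+1},
\]
with diagonal matrices $\Theta_j$ of norm at most $K$. Let $M=\max_{0\le k\le m}\norm{W_k}\ge1$. The identity shows that
\[
M^2\le1+K\sum\nolimits_{j<m}\norm{W_{2j+1}},\qquad \norm{W_je_i}^2\le1+Km\Delta_{2m}\quad(j\le m).
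\]
Apply \eqref{eq:dec} with $l=j$, then \eqref{eq:rud}, Cauchy--Schwarz and \eqref{eq:entries}. This gives $\E\norm{W_{2j+1}}\le Cm^2\sqrt{\log n}\,(\E M^2)^{1/2}$ for $j<m$. Hence $\E M^2\le Cm^6\log n\le C\log^3n$, and $M\le\log^2n$ with probability $1-o(1)$.

On this event, submultiplicativity of $\norm{W_k}=\norm{(\zeta\Gamma)^k}$ gives $\norm{W_k}\le M^{2k/m}=(1+o(1))^k$ for all $k\ge m$. Finally, $\Gamma(z\Gamma)^k$ is the product of $W_k$ and a diagonal matrix of norm at most $C\sigma^k$. Since $\sigma<\lambda_0$, this controls the spectral radius and the terms with $k>m$. The other terms are controlled by \eqref{eq:sparse}.
\end{proof}

\subsection{Changes of density}

For $a\in\mathbb R^{2n}$ with $\mu+a\in[0,1]^{2n}$, write $\Ent(a)=\sum_i\phi_{\mu_i}(a_i)$. Pinsker's inequality gives $\Ent(a)\ge2\norm a^2$. For $a\ge0$, write $\rho(a)=\norm{a^{1/2}\Gamma a^{1/2}}$. By symmetry of the spectrum, $\rho(a)$ is an eigenvalue of both $a\Gamma$ and $\Gamma a$. In this notation,
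\[
\cI_U(\tau)=\min\{\Ent(a):\ 0\le a\le1-\mu,\ \rho(a)^2\ge\tau\}.
\]
The next result says that no change of densities beats a constant change on a comb of the ideal size. It is proved in Appendix~\ref{app}.

\begin{prop}[Entropy inequality]\label{prop:ent}
For every Hadamard matrix $U$ and $0<\tau\le\tau_1$, we have $\cI_U(\tau)\ge2\sqrt{nJ(\tau)}$.
\end{prop}

We also need to know that an eigenvalue survives a perturbation that is small in $\snorm\cdot$. Write $a=a_+-a_-$ for the splitting into positive and negative parts.

\begin{lemma}[Stability]\label{lem:stab}
Let $x,a\in[-1,1]^{2n}$ each have at most $s/2$ nonzero entries. Let $\lambda\ge\sigma$, and let $v$ be a unit vector supported in the support of $x$. If $\delta$ is sufficiently small, $\norm{\lambda v-x\Gamma v}\le\delta$ and $\snorm{x-a}\le\delta$, then
\[
\max\{\rho(a_+),\rho(a_-)\}\ge\lambda-C\delta .
\]
\end{lemma}

\begin{proof}
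Let $S$ be the union of the two supports, and put $f=\Gamma v$. The identity $\lambda f-\Gamma af=\Gamma(\lambda v-x\Gamma v)+\Gamma(x-a)\Gamma v$ shows that $\norm{(\lambda f-\Gamma af)_S}\le2\delta$. Since $\norm{f_S}\ge\norm{xf}\ge\lambda-\delta$, we get $\norm{af}\ge\sigma^2/2$. Thus $t=\ip{|a|f}{f}\ge\sigma^4/4$. Pairing with the vector $|a|f$, which is supported in $S$, gives
\[
\lambda t-2\delta\le\Re\ip{\Gamma af}{|a|f}=\ip{\Gamma a_+f}{a_+f}-\ip{\Gamma a_-f}{a_-f}\le t\max\{\rho(a_+),\rho(a_-)\}.\qedhere
\]
\end{proof}

\subsection{Matching tail bounds}

\begin{prop}\label{prop:tail}
Fix $u\in(u_*,1]$ and $\eps>0$, and write $\tau=\tau(u)$. The following hold for large $n$, for every Hadamard matrix $U$, and in both probability models.
\begin{itemize}
\item[(a)] $\PP\{\norm{U_{\Omega T}}\ge u\}\le C\exp\bigl(-\min\{\cI_U(\tau-\eps),n^{3/4}\}\bigr)$.
\item[(b)] If $\cI_U(\tau+\eps)\le n^{3/4}$, then $\PP\{\norm{U_{\Omega T}}\ge u\}\ge\exp\bigl(-(1+\eps)\cI_U(\tau+\eps)\bigr)$.
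\end{itemize}
\end{prop}

In both proofs, we take $\lambda_0=\sqrt\tau$ and choose $\delta$ small in terms of $\eps$. Given $a$, let $a'$ be obtained by zeroing the entries of modulus at most $\delta$. If $\Ent(a)\le n^{3/4}$, then Pinsker's inequality shows that $a'$ has at most $s/2$ nonzero entries.

\begin{proof}[Proof of (a)]
It suffices to treat the independent model. For a product measure on $\{0,1\}^{2n}$, the Hamming distance to a set $A$ is at least $t$ with probability at most $e^{-t^2/2n}/\PP(A)$ \cite[Prop.~2.1.1]{Tal95}. So, except with probability $2e^{-s^2/8n}\le e^{-n^{3/4}}$, the vector $z$ differs from a typical vector in at most $s/2$ places. Let $\mathcal E$ be the set of such $z$ for which $\norm{U_{\Omega T}}\ge u$.

We first approximate $z$ from a sample of its entries. Let $R$ contain each index independently with probability $\delta$. For each fixed $z$, \eqref{eq:rv} gives $\E_R\snorm{z-z_R/\delta}=o(1)$. Hence
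\[
\PP(\mathcal E)\le2\,\PP\{z\in\mathcal E,\ \snorm{z-z_R/\delta}\le\delta\}.
\]
On the latter event, $\snorm{z_R}\le2\delta$, so $z_{R^c}$ lies in the convex set $\mathcal K=\{y:\snorm{y-z_R/\delta}\le3\delta\}$. Condition on values of $R$ and $z_R$ for which the event is possible. Let $a\in\mathcal K$ be the mean of $z_{R^c}$ given that $z_{R^c}\in\mathcal K$. The relative entropy of this conditioned law is $-\log\PP\{z_{R^c}\in\mathcal K\}$. As the reference measure is a product, it is at least the sum of the relative entropies of the marginals. Thus
\[
\PP\{z_{R^c}\in\mathcal K\}\le e^{-\Ent(a)},\qquad\text{and}\qquad\snorm{z-a}\le4\delta\ \text{ for some }z\in\mathcal E .
\]
It remains to show that $\Ent(a)\le n^{3/4}$ implies $\Ent(a)\ge\cI_U(\tau-\eps)$.

Write $z=z^0+x$, where $z^0$ is typical and $x$ has at most $s/2$ nonzero entries. Then $\snorm{x-a'}\le6\delta$. By Lemma~\ref{lem:outlier}, $z\Gamma y=\lambda y$ for some $y\ne0$ and $\lambda\ge\lambda_0$. The vector
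\[
v=(\mathrm I-z^0\Gamma/\lambda)y=x\Gamma y/\lambda
\]
is nonzero and supported in the support of $x$. Scale it to have unit norm. It satisfies $\lambda v=xG(\lambda)v$, where $G$ is formed from $z^0$. So \eqref{eq:G} gives $\norm{\lambda v-x\Gamma v}\le\delta$, and Lemma~\ref{lem:stab} applies. Because $a'_-\le\mu$, we have $\rho(a'_-)\le\sqrt{pq}<\sigma$. Therefore $\rho(a'_+)\ge\lambda_0-C\delta$, and $\Ent(a)\ge\Ent(a'_+)\ge\cI_U(\tau-\eps)$.
\end{proof}

\begin{proof}[Proof of (b)]
We start in the independent model. Let $a$ attain $\cI_U(\tau+\eps)$, so that $\rho(a')\ge\sqrt{\tau+\eps}-2\sqrt\delta$. Couple samples $\xi^0\le\xi$ with means $\mu$ and $\mu+a'$, independently over the coordinates, and write $\xi-\xi^0=1_S$. With probability $1-o(1)$, the vector $z^0=\xi^0-\mu$ is typical and $\snorm{1_S-a'}\le\delta$.

On this event, apply Lemma~\ref{lem:stab} to the pair $(a',1_S)$, using an eigenvector of $a'\Gamma$ with eigenvalue $\rho(a')$. It gives $\lambda_{\max}(\Gamma_{SS})=\rho(1_S)\ge\lambda_0+\delta$. By \eqref{eq:G} and the intermediate value theorem, $\lambda_{\max}(G(\lambda)_{SS})=\lambda$ for some $\lambda\ge\lambda_0$. If $v$ is a corresponding eigenvector, then $y=\Gamma G(\lambda)v$ satisfies $(z^0+1_S)\Gamma y=\lambda y$. By Lemma~\ref{lem:outlier}, the sample $\xi$ has $\norm{U_{\Omega T}}\ge u$.

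So this event $A$ has probability $1-o(1)$ under the law $\PP'$ with mean $\mu+a'$. The standard inequality $\PP'(A)\log(1/\PP(A))\le\Ent(a')+\log2$ gives the claim, since $\cI_U(\tau+\eps)\to\infty$ by Proposition~\ref{prop:ent}.

For fixed sizes, apply this result with a smaller $\eps$ and with densities $p'<p$ and $q'<q$ close to $p$ and $q$. The value $\tau(u)$ is continuous in the densities. Comparing second derivatives gives $\phi_{p'}\le(p/p')\phi_p$ on $[0,1-p]$, and likewise for $q$. Except with probability $e^{-cn}$, the sparser independent sets can be placed inside the sets of fixed size.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:every}}

Write $\tau=\tau(u)<\tau_1$. The Fourier transform of the indicator of an interval of length $\lceil\sqrt n\rceil$ is bounded by $\sqrt n/(2|\omega|)$ for $0<|\omega|\le n/2$. So all but a fraction $O(1/L)$ of its energy lies in $|\omega|\le L\sqrt n$. Take $a=1-\mu$ on these two intervals, with $L$ a large constant. This shows that $\cI_F\le C\sqrt n$ in a neighborhood of $\tau$. By Propositions~\ref{prop:ent} and~\ref{prop:tail}, it remains to prove that, for small $\eps$,
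\begin{equation}\label{eq:lip}
\cI_F(\tau+\eps)\le\cI_F(\tau-\eps)+C\eps\sqrt n .
\end{equation}

Let $a$ attain $\cI_F(\tau-\eps)$, and put $\lambda=\rho(a)$ and $\bar\mu=1-\mu$. We may assume that $\lambda^2<\tau+\eps$, so $\lambda^2$ is bounded away from $\tau_1$. Take a unit vector $f$ with $\Gamma af=\lambda f$. We claim that, for a small constant $\delta$ independent of $\eps$, there is a set $S$ with
\begin{equation}\label{eq:room}
|S|\le C_\delta\sqrt n,\qquad\norm{((\bar\mu-a)f)_S}>\delta .
\end{equation}

The Wiener norm $\norm y_A=n^{-1/2}\norm{\Gamma y}_1$ dominates $\norm y_\infty$. Because $U=F$, it is invariant under conjugation and submultiplicative under entrywise products. The set $S_0=\{i:a_i>\delta\}$ has at most $C_\delta\sqrt n$ elements. Put $g=\lambda^{-1}\Gamma(af)_{S_0}$ and $y=n^{1/4}g$. Then $\norm{g-f}=O(\delta)$ and $\norm y_A\le C_\delta$.

Choose $\theta=\theta(\delta)>0$ with $\theta|S_0|\le\delta^2\sqrt n$. Choose a polynomial $P:[0,C_\delta^2]\to[0,1]$ that is at most $\delta$ below $\theta/2$ and at least $1-\delta$ above $\theta$. The vector $h=gP(|y|^2)$ satisfies
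\[
|h|\le|g|,\qquad\norm{(h-f)_{S_0}}=O(\delta),\qquad\norm{\Gamma h}_1\le C_\delta n^{1/4}.
\]
Let $S$ consist of $S_0$, the indices where $|y|^2>\theta/2$, and the indices of the $C_\delta\sqrt n$ largest entries of $\Gamma h$, after enlarging $C_\delta$. Then both $h$ and $\Gamma h$ have norm $O(\delta)$ outside $S$.

Suppose that the second inequality in \eqref{eq:room} fails. Then $f$, $g$ and $h$ have norm $O(\delta)$ on $S\setminus S_0$, and so $af=\bar\mu h+O(\delta)$. It follows that $\lambda f=\Gamma\bar\mu h+O(\delta)$ has norm $O(\delta)$ outside $S$. Hence $af=\bar\mu f+O(\delta)$ and $\lambda f=\Gamma\bar\mu f+O(\delta)$. But $(\Gamma\bar\mu)^2=\tau_1\mathrm I$, so $\lambda^2=\tau_1+O(\delta)$. This is false for small $\delta$, which proves \eqref{eq:room}.

For $t\in[0,1]$, put $b=a+t(\bar\mu-a)_S$. Convexity gives $\Ent(b)\le\Ent(a)+Ct|S|$. Since $a\le b$,
\[
\lambda^2\ip{bf}{f}=\norm{b^{1/2}\Gamma af}^2\le\rho(b)^2\ip{af}{f}.
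\]
With \eqref{eq:room}, this yields $\rho(b)^2\ge\lambda^2(1+t\delta^2)$. The choice $t=C\eps$ gives \eqref{eq:lip}. \qed

\subsection{Proof of Theorem~\ref{thm:main}}

The upper bound follows from Proposition~\ref{prop:tail}(a), Proposition~\ref{prop:ent} and the continuity of $J$.

Now let $U=F$, and let $d$ be as in the statement. Raise the densities by $\alpha$ on the subgroup of order $d$ and by $\beta$ on its annihilator. This shows that
\[
\cI_F(\tau(u))\le d\phi_p(\alpha)+(n/d)\phi_q(\beta)=(I(u)+o(1))\sqrt n .
\]
For $u<1$, equality follows from Theorem~\ref{thm:every}. For $u=1$, we have $\phi_p(\alpha)=\log(1/p)$ and $\phi_q(\beta)=\log(1/q)$, and the random sets contain the comb with probability
\begin{equation}\label{eq:comb}
(p+o(1))^d(q+o(1))^{n/d}.
\end{equation}
Finally, $\log2/\log3$ is irrational. So, as $k\to\infty$, the ratios $d/\sqrt n$ with $d\mid n=6^k$ approximate every positive number. \qed

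\section{Exact linear dependence}\label{sec:dep}

Let $\Phi=[\,\mathrm I\ \ F^*\,]$, with columns $\varphi_i$. Then $\Phi^*\Phi=\mathrm I+\Gamma$ and $\Phi\Phi^*=2\mathrm I$. A \emph{null support} is the support of a nonzero vector in $\ker\Phi$. The collection is dependent exactly when the sample $\xi$ contains a null support. We treat large and small null supports separately.

\subsection{Large supports}

We compare the sample with a denser one. Comparisons of this kind are familiar for codes on erasure channels \cite{TZ00,PSZ25}, and the first step is a variant of Maurey's tensorization argument \cite{Mau91}.

\begin{lemma}\label{lem:large}
There is a constant $\theta>1$ with the following property. For large $n$ and any integer $1\le r\le n$, the sample contains a null support of size at least $w$ with probability at most $2\theta^{-r}+(2en/r)^r\theta^{-w}$.
\end{lemma}

\begin{proof}
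Choose $\theta>1$ with $\theta^2(p+q)<1$. Subscripts indicate the mean of $\xi$. If $\nu$ is increasing and changes by at most one when a coordinate changes, then
\begin{equation}\label{eq:tensor}
\E_{\theta\mu}\theta^{\nu}\cdot\E_{\theta^2\mu}\theta^{-\nu}\le1 .
\end{equation}
For one coordinate, with means $b$ and $\theta b$, this reads $(1+b(x-1))(1-\theta b(x-1)/x)\le1$ for $1\le x\le\theta$, which is clear. The general case follows by induction, because averaging $\theta^\nu$ over one coordinate and taking $\log_\theta$ preserves the hypotheses on $\nu$.

Let $V(\xi)$ be the space of null vectors supported in $\xi$, and take $\nu=\dim V$. Proposition~\ref{prop:typ} and Lemma~\ref{lem:outlier} give $\PP_{\theta^2\mu}\{\nu=0\}\ge1/2$. So \eqref{eq:tensor} gives $\PP_{\theta\mu}\{\nu\ge r\}\le2\theta^{-r}$.

Generate $\xi$ from a sample $\xi'$ of mean $\theta\mu$ by keeping each element with probability $1/\theta$. If $\dim V(\xi')<r$, then $V(\xi)$ is cut out of $V(\xi')$ by the vanishing of at most $r$ coordinates. There are at most $(2en/r)^r$ such subspaces. One that contains a vector with at least $w$ nonzero entries equals $V(\xi)$ with probability at most $\theta^{-w}$.
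\end{proof}

\subsection{Small supports}

The next lemma shows that a small null support is determined by $o(w)$ bits, where $w$ is its size.

\begin{lemma}\label{lem:count}
Uniformly for $w\le n^{4/5}$, there are at most $e^{o(w)}$ null supports of size $w$.
\end{lemma}

\begin{proof}
By the Donoho--Stark bound, we may assume $w\ge2\sqrt n$. Put $\eta=n^{-1/10}$ and $\delta=(\log n)^{-2}$. Fix a null support $S$ of size $w$. Let $\Phi_S$ consist of the columns in $S$, and let $\Pi$ project onto their span.

The squared Frobenius norm of $\Gamma_{SS}$ is at most $w^2/n$. So the spectral projection $\Pi'$ of $\Phi_S\Phi_S^*$ for the interval $(0,1/2)$ has rank at most $4w^2/n$, and $\Pi\preceq2\Phi_S\Phi_S^*+\Pi'$. Define
\[
L(S)=\{i\notin S:\norm{\Pi'\varphi_i}^2>\eta\}.
\]
Since $\sum_i\norm{\Pi'\varphi_i}^2\le8w^2/n$, we have $|L(S)|\le8\eta w$. Let $Q$ be the complement of $S\cup L(S)$. For $i\in Q$, we have $\norm{\Pi\varphi_i}^2\le2w/n+\eta\le3\eta$.

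Write $\Pi=VV^*$ with $V$ of size $n\times w$. Let $B$ consist of the rows of $[\,\Phi^*V\ \ \Gamma\,]$ indexed by $Q$, so $\norm B\le\sqrt3$. Multiplying $V$ on the right by a Haar unitary matrix, we can arrange that $\norm B_{\max}\le C\sqrt{\eta(\log n)/w}$. Let $R$ contain each index independently with probability $\delta$, and let $D$ be the restriction of $\mathrm I-\delta^{-1}\diag(1_R)$ to $Q$. By \eqref{eq:rv} and Markov's inequality, with probability at least $1/2$,
\begin{equation}\label{eq:good}
\norm{B^*DB}_{(2w)}\le1/4\qquad\text{and}\qquad|R\cap S|\le4\delta w .
\end{equation}

Assume \eqref{eq:good}. Let $h\in\ker\Phi$ have at most $w$ nonzero entries and vanish on $(R\cup L(S))\setminus S$. We claim that $h$ is supported in $S$. The vector $h'=h_{S^c}$ is supported in $Q\setminus R$, and $\Phi h'=-\Phi h_S$ lies in the range of $\Pi$. So the identity $h'=\Phi^*\Phi h'-\Gamma h'$ reads $h'=By$ on $Q$, where $y=(V^*\Phi h',-h')$. This vector has at most $2w$ nonzero entries, and $\norm y^2\le3\norm{h'}^2$. Therefore
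\[
\norm{h'}^2=\ip{DBy}{By}\le\tfrac34\norm{h'}^2,
\]
which proves the claim.

By averaging, some set $R$ satisfies \eqref{eq:good} for at least half of the null supports of size $w$. On these, the map $S\mapsto(R\cap S,L(S))$ is injective. Indeed, a second support with the same image avoids $(R\cup L(S))\setminus S$, so it is contained in $S$. The number of images is at most $(2n+1)^{(4\delta+8\eta)w}=e^{o(w)}$.
\end{proof}

\subsection{A large prime factor}

Suppose that $n=m\ell$, where $\ell>m$ is prime. Identify $\Z_n$ with $\Z_m\times\Z_\ell$, and call the sets $\{x\}\times\Z_\ell$ \emph{rows}. The following argument uses reduction modulo $\ell$, as in the proof of Chebotar\"ev's theorem in \cite{Tao05}.

\begin{lemma}\label{lem:row}
Put $\delta=m^{-1/4}$. If $f\ne0$ and $Ff$ together have at most $\ell m^{1/4}$ nonzero entries, then one of them has at least $(1-2\delta)\ell$ nonzero entries in a single row.
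\end{lemma}

\begin{proof}
For suitable primitive roots of unity $\gamma$ and $\zeta$, of orders $m$ and $\ell$,
\[
\sqrt n\,(Ff)(j,k)=\sum\nolimits_{y=0}^{\ell-1}g_j(y)\zeta^{ky},\qquad g_j(y)=\sum\nolimits_x\gamma^{jx}f(x,y).
\]
The support conditions are linear equations over $\mathbb Q(\gamma,\zeta)$. So, after shrinking the supports if necessary, we may take $f$ with entries in this field. Fix a prime ideal above $\ell$, and scale $f$ so that it is integral at this prime and has nonzero reduction $\bar f$. In the residue field, $\bar\zeta=1$ and $\bar\gamma$ has order $m$.

Let row $j$ of $Ff$ have $b_j$ nonzero entries. The polynomial $\sum_yg_j(y)X^y$ vanishes at $\ell-b_j$ powers of $\zeta$, so its reduction is divisible by $(X-1)^{\ell-b_j}$. Thus $\sum_y\bar g_j(y)y^i=0$ for $0\le i<\ell-b_j$. Equivalently, $\bar g_j$ is a polynomial function of $y\in\Z_\ell$ of degree less than $b_j$.

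The set $\Xi=\{j:b_j>\delta\ell\}$ has at most $\sqrt m$ elements. By averaging, some $|\Xi|$ cyclically consecutive rows of $f$ have at most $\delta\ell$ nonzero entries in total. Let $Y\subset\Z_\ell$ be the set of columns where these entries occur. Fourier inversion gives
\[
m\bar f(x,\cdot)=\sum\nolimits_{j\in\Xi}\bar\gamma^{-jx}\bar g_j+(\text{a polynomial of degree less than }\delta\ell).
\]
For the chosen rows, this is an invertible Vandermonde system in the unknowns $\bar g_j$, $j\in\Xi$. So, outside $Y$, each of them agrees with a polynomial of degree less than $\delta\ell$, and therefore so does every row of $\bar f$.

If the polynomial for some row is nonzero, that row has at least $(1-2\delta)\ell$ nonzero entries. Otherwise $\bar f$ vanishes outside the columns $Y$. Then some nonzero $\bar g_j$ has at least $(1-\delta)\ell$ roots, and $b_j>(1-\delta)\ell$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:dep}}

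Let $\ell$ be the largest prime factor of $n$. In both cases below, $E_n=o(n)$, so the lower bound follows from \eqref{eq:comb}. For the upper bound we use the independent model.

First suppose that $\ell\le n^{2/3}$. Then $n$ has a divisor in $[n^{1/3},n^{2/3}]$: either $\ell$ is one, or we reach one by multiplying prime factors in turn. Hence $E_n\le Cn^{2/3}$. By Lemma~\ref{lem:large} with $r=\lceil n^{3/4}\rceil$, null supports of size at least $n^{4/5}$ contribute at most $\exp\{-cn^{3/4}\}$. A given null support with $k$ spikes and $k'$ sines lies in the sample with probability $e^{-E}$, where $E=k\log(1/p)+k'\log(1/q)$. Theorem~\ref{thm:mesh} places $(k,k')$ on or above a segment joining two points $(d,n/d)$, so $E\ge E_n$. Also $E\ge c(k+k')$. By Lemma~\ref{lem:count}, the small supports contribute at most $n\exp\{-(1-o(1))E_n\}$. The factor $n$ is negligible, since $E_n\ge c\sqrt n$.

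Now suppose that $\ell>n^{2/3}$, and put $m=n/\ell\to\infty$. One of $d$ and $n/d$ is always a multiple of $\ell$, so $E_n=(1+o(1))\,\ell\log(1/\max\{p,q\})$. By Lemma~\ref{lem:large} with $r=\lceil\ell m^{1/8}\rceil$, null supports of size at least $\ell m^{1/4}$ contribute at most $\exp\{-c\ell m^{1/8}\}$. By Lemma~\ref{lem:row}, the smaller ones contribute at most
\[
2m\binom{\ell}{\lfloor2\delta\ell\rfloor}\max\{p,q\}^{(1-2\delta)\ell}=\exp\{-(1+o(1))E_n\}.
\]
This completes the proof. \qed

\section{Further Research Directions}\label{sec:future}

Several questions remain open.

\begin{enumerate}
\item We have evaluated \eqref{eq:var} in closed form only when $n$ has a suitable divisor. Does $\cI_F(\tau)/\sqrt n$ converge along the primes? The natural candidate for the limit is the corresponding problem for the Fourier transform on $\mathbb R$.
\item Theorem~\ref{thm:dep} omits bounded multiples of primes, and it gives no prefactor. It would be interesting to know when a dependent sample contains a translate of a comb with conditional probability tending to one.
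\item Theorem~\ref{thm:tropp} extends to all contractions with entries bounded by $n^{-1/2}$. Our proof uses unitarity, and we do not know the best rate for that larger class.
\item The rate jumps at $u_*$. The behavior of the tail when $u-u_*$ tends to zero with $n$ is not covered here.
\end{enumerate}

\appendix

\section{The Entropy Inequality}\label{app}

Here we prove Proposition~\ref{prop:ent}. The Frobenius norm argument for the Donoho--Stark bound gives an operator inequality between entropies, and we would like to apply $\phi_p^{-1}$ to it. We replace $\phi_p$ by a comparison function whose inverse is operator monotone, and we show that nothing is lost. See \cite{Don74} for the theorems of Nevanlinna and L\"owner used below.

\subsection{The entropy function}

In the next three lemmas, $p\in(0,1)$ is arbitrary and we omit it from the notation. For $0<c<1-p$, put
\[
\Lambda(c)=\log(\phi(c)/c),\qquad\kappa(c)=c\Lambda'(c),\qquad N(c)=c^2\Lambda'(c).
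\]
Note that $\Lambda(c)-\log c$ is bounded. Also, $\Lambda$ is continuous at $1-p$, while $\kappa\to\infty$ there.

\begin{lemma}\label{lem:pick}
The function $N$ extends analytically to $(-p,1-p)$, with $N(0)=0$ and $N'''>0$. The function $\kappa$ is strictly convex.
\end{lemma}

\begin{proof}
Write $x=p+c$. The derivative $\phi'=\log(x/p)-\log((1-x)/(1-p))$ extends to the upper half-plane with positive imaginary part. That imaginary part equals $\pi$ on the real rays $x>1$ and $x<0$. Hence $\phi(c)/c=\int_0^1\phi'(tc)\,dt$ has no zeros in the closed half-plane, apart from a simple zero at the origin. So $N=c^2\phi'/\phi-c$ is analytic in the half-plane and across $(-p,1-p)$, where it is real, and $N(0)=0$.

The identities
\[
\phi=(x-1)\phi'+\log\frac xp=x\phi'+\log\frac{1-x}{1-p}
\]
show that $\Im(\phi'\bar\phi)>0$ on both rays. Thus $\Im N>0$ there. At $c=-p$ and $c=1-p$, the function $N$ grows only logarithmically. The same holds at infinity, where $c\phi'-\phi=O(\log|c|)$ and $\phi/c\to\log((1-p)/p)+i\pi$. By the Phragm\'en--Lindel\"of principle, $\Im N\ge0$ in the half-plane. Nevanlinna's representation now gives $N'''(c)=6\int(t-c)^{-4}\,d\nu(t)>0$ for a nonzero positive measure $\nu$. Finally, $\kappa(c)=\int_0^1N'(tc)\,dt$ is strictly convex.
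\end{proof}

\begin{lemma}\label{lem:reflect}
If $0<\beta<\alpha<1-p$ and $\kappa(\alpha)=\kappa(\beta)$, then $\alpha+\beta\le1-2p$.
\end{lemma}

\begin{proof}
If $p\ge1/2$, then $\kappa'(0)=\phi'''(0)/(3\phi''(0))\ge0$. So $\kappa$ is strictly increasing, and there is nothing to prove. Let $b=1-2p>0$. We show that
\begin{equation}\label{eq:reflect}
\kappa\bigl(\tfrac{b+t}2\bigr)\ge\kappa\bigl(\tfrac{b-t}2\bigr)\qquad(0<t<b).
\end{equation}
This suffices. By strict convexity, it forces $\kappa$ to increase beyond $b/2$, so $\beta<b/2$. Since $\kappa<\kappa(\beta)$ on $(\beta,\alpha)$, it then forces $\alpha\le b-\beta$.

Put $L=\artanh b$, $l=\artanh t$ and $A=\int_t^b\artanh v\,dv$. At the points $(b\pm t)/2$, we have $\phi'=2(L\pm l)$ and $\phi=(b\pm t)L-A$. Since $1+\kappa=c\phi'/\phi$, inequality \eqref{eq:reflect} rearranges to
\begin{equation}\label{eq:A}
A\le\frac{b^2-t^2}{b/L+t/l}.
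\end{equation}
Let $g(v)=\artanh(\sqrt v)/\sqrt v=\sum_{j\ge0}v^j/(2j+1)$, so that $A=\frac12\int_{t^2}^{b^2}g$. For $r\ge2$, the coefficient of $v^{r-2}$ in $gg''-3g'^2$ is
\[
\sum_{j+k=r}\frac{k(k-1)-3jk}{(2j+1)(2k+1)}
=\frac{r+2}2\sum_{j=0}^r\frac1{2j+1}-(r+1).
\]
This is nonnegative, because $1/(2j+1)\ge2/((j+1)(j+2))$ and the latter terms sum to $2(r+1)/(r+2)$. So $g^{-2}$ is concave. Bounding it below by its chord on $[t^2,b^2]$ and integrating gives exactly \eqref{eq:A}.
\end{proof}

\subsection{Comparison functions}

Let $\mathcal V$ be the four-dimensional space of functions
\[
H(c)=k_0+m\log c+k_1c-k_2/c\qquad(c>0).
\]
We write $m(H)$ for the coefficient of the logarithm. It is also the middle coefficient of the quadratic $Q_H(c)=c^2H'(c)=k_2+mc+k_1c^2$. In particular, $m(H)>0$ whenever $Q_H$ is strictly concave with two positive roots.

\begin{lemma}[Double tangents]\label{lem:tangent}
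Suppose that $H\in\mathcal V$ is tangent to $\Lambda$ at two points $\beta<\alpha$ of $(0,1-p)$, and that $\kappa(\beta)\ge\kappa(\alpha)$. Then $m(H)>0$.
\end{lemma}

\begin{proof}
First let $\kappa(\alpha)=\kappa(\beta)=\kappa_0$, and put $t=(\alpha-\beta)/(\alpha+\beta)$. Tangency gives $k_2=k_1\alpha\beta$ and $\kappa_0=m+k_1(\alpha+\beta)$. Hence
\begin{equation}\label{eq:m}
\Lambda(\alpha)-\Lambda(\beta)-2\kappa_0t=m\,(\log(\alpha/\beta)-2t),
\end{equation}
and the last factor is positive. The function $\phi'''$ is increasing and odd about $1/2-p$. By Lemma~\ref{lem:reflect}, the midpoint of $[\beta,\alpha]$ is at most $1/2-p$. Therefore
\[
2(\phi(\alpha)-\phi(\beta))-(\alpha-\beta)(\phi'(\alpha)+\phi'(\beta))=-\int_\beta^\alpha(c-\beta)(\alpha-c)\phi'''(c)\,dc\ge0 .
\]
Substitute $\phi=ce^\Lambda$ and $\phi'=(1+\kappa_0)e^\Lambda$ at the two points. We obtain $\tanh\frac12(\Lambda(\alpha)-\Lambda(\beta))\ge\kappa_0t$. Since $\Lambda$ is strictly increasing, the left side of \eqref{eq:m} is positive, and $m>0$.

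Now let $\kappa(\beta)>\kappa(\alpha)$. Choose $\alpha'>\alpha$ with $\kappa(\alpha')=\kappa(\beta)$. By Rolle's theorem, no nonzero element of $\mathcal V$ has two double zeros. So there is $\widehat H\in\mathcal V$ tangent to $\Lambda$ at $\beta$ and $\alpha'$, and $m(\widehat H)>0$ by the first case.

A double tangent $H$ lies strictly below $\Lambda$ away from its two points of tangency. Indeed, $N-Q_H$ vanishes at these points and once between them, and $N'''>0$ forces the sign pattern $-,+,-,+$. It follows that $R=H-\widehat H$ has a double zero at $\beta$, is positive at $\alpha$, and is negative at $\alpha'$. Thus $Q_R$ vanishes at $\beta$, later takes a positive value, and later still takes a negative value. Hence $m(R)>0$, and $m(H)>0$.
\end{proof}

\begin{lemma}[Sandwich]\label{lem:sandwich}
Let $0<\tau<\tau_1$. There is $H\in\mathcal V$ with $m,k_1,k_2\ge0$ such that $\chi(c)=ce^{H(c)}$ satisfies
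\[
\chi(\alpha)\le\phi_p(\alpha)\quad(0<\alpha\le1-p),\qquad\chi(\tau/\beta)\ge J(\tau)/\phi_q(\beta)\quad(0<\beta\le1-q).
\]
\end{lemma}

\begin{proof}
For $\eta\ge0$, put $H^\dagger(\beta)=\log(J(\tau)/\tau)-\eta-H(\tau/\beta)$. This function belongs to $\mathcal V$, with $m^\dagger=m$, $k_1^\dagger=k_2/\tau$ and $k_2^\dagger=k_1\tau$. Consider the conditions
\[
m\ge0,\qquad H\le\Lambda_p\ \text{ on }(0,1-p],\qquad H^\dagger\le\Lambda_q\ \text{ on }(0,1-q].
\]
They force $k_1,k_2\ge0$, and for $\eta=0$ they give the lemma. For large $\eta$, they hold with $H=\log c$. The solution sets are nested, and they are compact because $H$ is bounded on the interval $[\tau/(1-q),1-p]$. So there is a least feasible $\eta$, with a solution $H$. Suppose that $\eta>0$.

An \emph{upper contact} is a zero of the continuous function $c(\Lambda_p-H)$ on $[0,1-p]$. Thus $0$ is one exactly when $k_2=0$. The endpoint $1-p$ is not one, since $\Lambda_p'\to\infty$ there. Every upper contact is a zero of $N_p-Q_H$, and Rolle's theorem gives another zero between two positive contacts. As $N_p'''>0$, there are at most two upper contacts. A \emph{lower contact} is a point $\tau/\beta\in(0,\infty]$, where $\beta$ is a zero of $\beta(\Lambda_q-H^\dagger)$. Again there are at most two. No point is a contact of both kinds, because $\Lambda_p(c)+\Lambda_q(\tau/c)\ge\log(J(\tau)/\tau)$.

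For $R\in\mathcal V$, interpret $R(0)$ as $-k_2(R)$ and $R(\infty)$ as $k_1(R)$. Call $R$ \emph{improving} if it is negative at the upper contacts and positive at the lower contacts. Rolle's theorem shows that no nonzero $R$ vanishes at four points of $[0,\infty]$, so an improving function exists. For an improving $R$ and small $t>0$, compactness shows that $H+tR$ satisfies both functional inequalities with a uniform margin. Minimality of $\eta$ therefore forces $m(H)=0$, and $m(R)<0$ for every improving $R$.

Since $m(H)=0$ and $\Lambda_p,\Lambda_q\to-\infty$ at zero, we have $k_1,k_2>0$. So all contacts lie in $(0,\infty)$. List them in increasing order. If their kind changes at most twice, some quadratic divided by $c$ is improving, and it has $m(R)=0$. If the order is lower, upper, lower, upper, then $Q_R$ takes the signs $-,+,-$ for any improving $R$, and $m(R)>0$. Both are impossible.

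So there are contacts $c_1<c_2<c_3<c_4$, of which $c_1,c_3$ are upper and $c_2,c_4$ are lower. At the upper contacts, $\kappa_p(c)=k_1c+k_2/c$. If $k_1c_1c_3\le k_2$, then $\kappa_p(c_1)\ge\kappa_p(c_3)$, which contradicts Lemma~\ref{lem:tangent}. Otherwise $k_1c_2c_4>k_2$. Then $\kappa_q(\tau/c_4)\ge\kappa_q(\tau/c_2)$, which contradicts Lemma~\ref{lem:tangent} for $H^\dagger$. Hence $\eta=0$.
\end{proof}

\subsection{Operator monotonicity}

The next fact is an instance of Uchiyama's product theorem \cite{Uch06}. We include a direct proof.

\begin{lemma}\label{lem:mono}
If $m,k_1,k_2\ge0$, then the inverse of $\chi(c)=ce^{H(c)}$ is operator monotone on $(0,\infty)$.
\end{lemma}

\begin{proof}
Consider the entire function $w(\zeta)=k_0+(1+m)\zeta+k_1e^\zeta-k_2e^{-\zeta}$, which equals $\log\chi(e^\zeta)$ for real $\zeta$. We have
\[
\Im w(x+iy)=(1+m)y+(k_1e^x+k_2e^{-x})\sin y .
\]
As a function of $y\in[0,\pi]$, this is concave, vanishes at $0$, and is at least $y$. So it takes each value $v\in[0,\pi)$ exactly once, at a point $y\le v$ where its derivative $\Re w'$ is positive. The level set $\Im w=v$ is thus a graph over $x\in\mathbb R$ on which $w'\ne0$, and $\Re w$ is strictly monotone along it. Moreover, $\Re w\to\pm\infty$ as $x\to\pm\infty$, because $y\to0$ whenever an exponential term is unbounded.

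It follows that $w^{-1}$ extends analytically to the strip $0\le\Im w<\pi$ and maps the open strip into itself. Hence $\chi^{-1}=\exp\circ\,w^{-1}\circ\log$ maps the upper half-plane into itself. L\"owner's theorem completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:ent}]
Let $0<\tau'<\tau$, and let $\chi$ be given by Lemma~\ref{lem:sandwich} for $\tau'$. Suppose that the vectors $\alpha,\beta$ have cost less than $2\sqrt{nJ(\tau')}$ in \eqref{eq:var}. After increasing them slightly, we may assume that their entries are positive. Put $A=\diag(\alpha)$ and $B=U^*\diag(\beta)U$. The Frobenius norm and the arithmetic--geometric mean inequality give
\[
\norm{\phi_q(B)^{1/2}\phi_p(A)^{1/2}}^2\le\frac1n\sum_t\phi_p(\alpha_t)\sum_\omega\phi_q(\beta_\omega)\le J(\tau').
\]
Therefore
\[
\chi(A)\preceq\phi_p(A)\preceq J(\tau')\,\phi_q(B)^{-1}\preceq\chi(\tau'B^{-1}).
\]
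By Lemma~\ref{lem:mono}, $A\preceq\tau'B^{-1}$. So $\norm{B^{1/2}A^{1/2}}^2\le\tau'<\tau$, and the pair $(\alpha,\beta)$ is not feasible. Thus $\cI_U(\tau)\ge2\sqrt{nJ(\tau')}$. Let $\tau'\uparrow\tau$.
\end{proof}

\end{document}
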